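\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Block charges in the hierarchical DG model]
{Block charges and the phase transition in hierarchical
integer-valued Gaussian models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

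\begin{abstract}
Consider a hierarchical Gaussian field of depth~$n$ whose values are
weighted by a $1$-periodic measure, as in the integer-valued Gaussian (DG)
and sine-Gordon models. Biskup and Huang found the asymptotic behavior of
its covariance and fractional charge correlation below, at and slightly
above the critical inverse temperature, including the logarithmic
corrections at criticality. We give a short, self-contained proof of both
theorems. A symmetry of the dual Coulomb gas reduces the covariance to the
variances of block charges. A change of variables makes the supercritical
renormalization map a contraction. One further Lipschitz bound then
controls both correlation functions in all three regimes. The proof needs
weaker hypotheses than the original and also covers the hard-core Coulomb
gas.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The model and assumptions}
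The purpose of this note is to simplify the proofs of the two main theorems
of Biskup and Huang~\cite{BH}. We begin by recalling their setting. Fix an
integer $b\ge2$ and let $\Lambda_n:=\{0,\dots,b-1\}^n$. For $b=L^2$ this
set encodes a square of side~$L^n$ in~$\Z^2$. For $0\le k\le n$, the
\emph{$k$-block} $\BB_k(x)$ consists of the vertices that share their first
$n-k$ coordinates with~$x$. Put
\[
k(x,y):=\min\{k\colon y\in\BB_k(x)\},\qquad
d(x,y):=b^{k(x,y)/2}\,1_{\{x\ne y\}},
\]
so that $\diam(\Lambda_n)=b^{n/2}$. The hierarchical Laplacian is
\[
\Delta_nf(x):=-\mathfrak c_{n+1}f(x)
+\sum_{k=1}^n\mathfrak c_k\sum_{y\in\BB_k(x)}\bigl[f(y)-f(x)\bigr].
\]
Given $\beta>0$ and a measure~$\nu$ on~$\R$, we denote by
$\langle-\rangle_{n,\beta}$ the expectation under the probability law
proportional to
\[
\ee^{\frac12\beta(\phi,\Delta_n\phi)}\prod_{x\in\Lambda_n}\nu(\dd\phi_x).
\]
The coefficients and the measure are restricted as follows.

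\begin{assumption}\label{ass1}
For each $n\ge1$ there are numbers $\sigma_0^2,\dots,\sigma_n^2$ such that,
with $U_k:=\sum_{j=0}^kb^j\sigma_j^2$,
\[
\mathfrak c_{n+1}=U_n^{-1}\quad\text{and}\quad
\mathfrak c_k=b^{-k}(U_{k-1}^{-1}-U_k^{-1}),\qquad k=1,\dots,n.
\]
They obey $\inf_{n\ge k\ge0}\sigma_k^2>0$ and
$|\sigma_k^2-1|\le\mathfrak d_{\min\{k,n-k\}}$ for a summable sequence
$\{\mathfrak d_j\}_{j\ge0}$ that does not depend on~$n$.
\end{assumption}

\begin{assumption}\label{ass2}
The measure $\nu$ is positive, locally finite and $1$-periodic. Its Fourier
coefficients $a(q):=\int_{[0,1)}\ee^{-2\pi\ii q\varphi}\nu(\dd\varphi)$
satisfy $a(q)=a(-q)\ge0$ and $a(1)>0$, and there is $C<\infty$ such that
$a(q+1)\le Ca(q)$ for all $q\ge0$.
\end{assumption}

We normalize $\nu$ so that $a(0)=1$. The main examples are the DG model,
where $\nu$ is the counting measure on~$\Z$, and the sine-Gordon model,
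where $\nu(\dd\varphi)\propto\ee^{h\cos(2\pi\varphi)}\dd\varphi$
with~$h>0$. The critical inverse temperature is $\bc:=2\pi^2/\log b$.

\subsection{Covariance structure}
The first of the two theorems describes the two-point function:

\begin{theorem}[Covariance structure]\label{thm1}
For each $b\ge2$ there are $\epsilon>0$ and a continuous non-increasing
function $\sigma^2\colon(0,\infty)\to(0,\infty)$, with
$\sigma^2(\beta)=1/\beta$ for $\beta\le\bc$ and $\sigma^2(\beta)<1/\beta$
for $\beta>\bc$, with the following property. Under
Assumptions~\ref{ass1}--\ref{ass2}, if $1/\beta>1/\bc-\epsilon$, then
\begin{equation}\label{e:cov}
\langle\phi_x\phi_y\rangle_{n,\beta}
=\sigma^2(\beta)\log_{b^{1/2}}\Bigl(\frac{\diam(\Lambda_n)}{1+d(x,y)}\Bigr)
-1_{\{\beta=\bc\}}\,\bar c\,
\log\Bigl(\frac{\log\diam(\Lambda_n)}{\log[2+d(x,y)]}\Bigr)+O(1)
\end{equation}
uniformly in $n\ge1$ and $x,y\in\Lambda_n$, where
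\[
\bar c:=\frac{8\pi^2}{\bc^2}\,\frac{b(b^3-1)}{(b-1)^3(b+1)^2}.
\]
\end{theorem}

\subsection{Fractional charge asymptotic}
The second theorem concerns a pair of opposite non-integer charges:

\begin{theorem}[Fractional charge]\label{thm2}
For each $b\ge2$ there is a continuous function
$\kappa\colon(0,\frac12)\times(0,\infty)\to(0,\infty)$, with
$\kappa(\alpha,\beta)=4\alpha^2\bc/\beta$ for $\beta\le\bc$ and
$\kappa(\alpha,\beta)<4\alpha^2\bc/\beta$ for $\beta>\bc$, and for each
$\alpha_0\in(0,\frac12)$ there is $\epsilon>0$, with the following
property. Under Assumptions~\ref{ass1}--\ref{ass2}, if
$0<\alpha\le\alpha_0$ and $1/\beta>1/\bc-\epsilon$, then for distinct
$x,y\in\Lambda_n$,
\begin{equation}\label{e:frac}
\bigl\langle\ee^{2\pi\ii\alpha(\phi_x-\phi_y)}\bigr\rangle_{n,\beta}
=[C_n+o(1)]\,d(x,y)^{-\kappa(\alpha,\beta)}\times
\begin{cases}
1,&\beta\ne\bc,\\
[\log d(x,y)]^{\tau(\alpha)},&\beta=\bc.
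\end{cases}
\end{equation}
Here the constants $C_n$ obey $0<\inf_nC_n\le\sup_nC_n<\infty$, the term
$o(1)$ vanishes as $\min\{d(x,y),\diam(\Lambda_n)/d(x,y)\}\to\infty$, and
\[
\tau(\alpha):=2\frac{b^3-1}{(b-1)(b+1)^3}
\Bigl[\frac{b-1}{b^{1+2\alpha}-1}+\frac{b-1}{b^{1-2\alpha}-1}-2\Bigr].
\]
\end{theorem}

These conclusions are those of~\cite{BH}, where three more hypotheses are
imposed: $a(q)>0$ for every~$q$, $\sum_j\mathfrak d_j\log j<\infty$ when
$\beta=\bc$, and exponential decay of~$\mathfrak d_j$ when $\beta>\bc$. We
do not need them. In particular, both theorems hold for the hard-core
Coulomb gas $\nu(\dd\varphi)=[1+2h\cos(2\pi\varphi)]\dd\varphi$ with
$0<h\le\frac12$, as was anticipated in~\cite{BH}.

\subsection{Summary and main ideas}
Like Biskup and Huang, we follow the renormalized activities $\lambda_k(q)$
of charge~$q$ at scale~$k$, and we borrow their bound on the ratios
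$\lambda_k(q+1)/\lambda_k(q)$. The three long parts of their argument are
replaced as follows.

\emph{Supercritical flow.} In~\cite{BH} the iterates are first confined by
sharp two-sided bounds. Contractivity is then obtained from entrywise
estimates on the Jacobian, in a norm with numerically tuned weights. We use
the coordinates $u:=\lambda(1)^{-2}$ and
$\xi(q):=\lambda(q)/\lambda(1)^{|q|}$, in which one step reads
\[
u'=\frac{u+\Phi(1/u,\xi)}{1+\eta},\qquad \xi'=\Psi(1/u,\xi).
\]
Here $\eta$ is of order $\beta-\bc$, the maps $\Phi$ and $\Psi$ are
Lipschitz, and $\Psi$ contracts in~$\xi$. The nonlinear terms depend on~$u$
only through $1/u$, which is $O(\eta)$. Their Lipschitz constant in~$u$ is
therefore $O(\eta^2)$, and the factor $(1+\eta)^{-1}$ prevails.

\emph{Covariance.} By symmetry, the charge of a block is on average split
evenly among its sub-blocks. This expresses the covariance through the
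variances of the block charges. The tree-indexed Markov chain, the
martingale computations and the coupling of~\cite{BH} are not needed, and
neither are the effective potentials.

\emph{Fractional charge.} We normalize the weight of a block containing the
test charge by its value at total charge zero. The recursion for this
weight then contracts in the supremum norm, so an approximate solution
suffices. This replaces the path expansion and the separate renewal
arguments of~\cite{BH}. Run from large scales to small, the same bound
gives the law of the block charges.

\subsection{Outline}
Section~\ref{s2} discusses earlier work. Section~\ref{s3} sets up and
analyzes the recursions, except for the supercritical flow, which is left
to Section~\ref{s6}. Theorems~\ref{thm1} and~\ref{thm2} are proved in
Sections~\ref{s4} and~\ref{s5}. No result of the cited papers is used
without proof.

\section{Connections and references}\label{s2}

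\subsection{Lattice and hierarchical models}
The transition at~$\bc$ is the hierarchical counterpart of the one
predicted by Berezinskii~\cite{Ber} and by Kosterlitz and
Thouless~\cite{KT}. On~$\Z^2$ its existence is due to Fr\"ohlich and
Spencer~\cite{FS}, and Falco~\cite{Fal} obtained the critical logarithmic
corrections at small activity.

The hierarchical gas was studied by Benfatto, Gallavotti and
Nicol\`o~\cite{BGN} and by Marchetti and Perez~\cite{MP}, whose recursion
for the activities is the one we use. Stable non-trivial fixed points near
the critical point were constructed in~\cite{MP} and by Benfatto and
Renn~\cite{BR}. Guidi and Marchetti~\cite{GM} analyzed a continuous version
of the flow at all temperatures. Garban~\cite{Gar} showed that the
hierarchical DG model is delocalized at every~$\beta$. Control of the flow
for the DG model was achieved by Biskup and Huang, in~\cite{BHmax} for
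$\beta\le\bc$ and in~\cite{BH} slightly beyond.

\subsection{Sources of the arguments}
Lemma~\ref{l:dual} is the classical sine-Gordon transformation.
Lemma~\ref{l:ratio} is a variant of \cite[Lemmas~4.2 and~4.5]{BHmax}. The
sequence~$w_k$ below is a normalized form of one in \cite[Section~5]{BH}.
The quantities $\lambda(1)^{-2}$ and $\lambda(2)/\lambda(1)^2$ already
drive the critical analysis in~\cite{BH}, which our proof of
Theorem~\ref{t:crit}(2) follows in outline. The former is the usual
substitution near a parabolic fixed point; see Milnor~\cite[\S10]{Mil}.
What we add is their use as coordinates above~$\bc$.

The even splitting of charge was exploited by Chatterjee~\cite{Cha} for the
one-component hierarchical gas. Monotonicity of~$\sigma^2$ comes, as
in~\cite{BH}, from an inequality of the type proved by Ginibre~\cite{Gin}
and by Fr\"ohlich and Park~\cite{FP}. The parity argument we give for it is
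that of Regev and Stephens-Davidowitz~\cite{RS}. The geometric mean in
Lemma~\ref{l:t} is a standard route to Kingman's convexity theorem for
Perron eigenvalues~\cite{Kin}.

\section{Renormalization group flow}\label{s3}

Assumptions~\ref{ass1}--\ref{ass2} are in force from now on, and
$\alpha\in[0,\frac12)$. Unless stated otherwise, the constants implicit in
$O(\cdot)$ and~$\asymp$ may depend on $b$, $\beta$, $\alpha$ and the data
in the assumptions. They never depend on $n$, $k$, $x$ or~$y$. We
abbreviate
\[
\theta:=\ee^{-2\pi^2/\beta},\qquad \theta_k:=\theta^{\sigma_k^2},\qquad
\eta:=(b\theta)^2-1,\qquad D:=\frac{(b-1)^2(b+1)^3}{b^3-1}.
\]
The sign of $\eta$ is that of $\beta-\bc$, and all the $\theta_k$ lie in a
compact subset of~$(0,1)$.

\subsection{Representation by block charges}
Write $G:=(-\beta\Delta_n)^{-1}$ and $f(B):=\sum_{x\in B}f(x)$. We first
pass to the Coulomb gas:

\begin{lemma}\label{l:dual}
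For all $f\colon\Lambda_n\to\R$ we have
$Gf(x)=\beta^{-1}\sum_{k=0}^n\sigma_k^2f(\BB_k(x))$ and
\begin{equation}\label{e:dual}
\bigl\langle\ee^{2\pi\ii(\phi,f)}\bigr\rangle_{n,\beta}
=\frac{\Xi(f)}{\Xi(0)},\qquad
\Xi(f):=\sum_{q\in\Z^{\Lambda_n}}\prod_{x\in\Lambda_n}a(q_x)
\prod_{k=0}^n\ \prod_{k\text{\rm-blocks }B}\theta_k^{(q(B)+f(B))^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the operator of averaging over $k$-blocks, and let
$\Pi_{n+1}:=0$. Then
$-\Delta_n=U_n^{-1}+\sum_{k=1}^n(U_{k-1}^{-1}-U_k^{-1})(1-\Pi_k)$. On the
range of the projection $\Pi_j-\Pi_{j+1}$ this operator equals~$U_j^{-1}$,
while $\sum_kb^k\sigma_k^2\Pi_k$ equals~$U_j$. These ranges span
$\R^{\Lambda_n}$, which gives the formula for~$G$.

For a Schwartz function~$F$, expanding its periodization in a Fourier
series yields
\[
\int F(\phi)\prod_x\nu(\dd\phi_x)
=\sum_q\prod_xa(q_x)\int F(\phi)\,\ee^{2\pi\ii(\phi,q)}\,\dd\phi.
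\]
Take $F(\phi):=\ee^{\frac12\beta(\phi,\Delta_n\phi)+2\pi\ii(\phi,f)}$. The
last integral is a constant multiple of $\ee^{-2\pi^2(q+f,G(q+f))}$, which
is the product over blocks in~\eqref{e:dual}.
\end{proof}

The terms of $\Xi(0)$, normalized, define a law~$\PP$ on charge
configurations, with expectation~$\E$. The \emph{block charges} are
$Q_k(x):=q(\BB_k(x))$.

We sum over the charges one scale at a time. Let $\lambda,w\ge0$ be
sequences on~$\Z$ with $\lambda(0)=w(0)=1$, where $\lambda$ is even and
summable and $w$ is bounded. With $*$ denoting convolution, put
$\mu:=\lambda^{*(b-1)}$ and $Z:=\lambda^{*b}(0)$. For $\vartheta\in(0,1)$
define
\begin{equation}\label{e:RT}
R_\vartheta\lambda(q):=\vartheta^{q^2}\,\frac{\lambda^{*b}(q)}{Z},\qquad
T^\alpha_{\vartheta,\lambda}w(q):=\vartheta^{q^2+2\alpha q}\,
\frac{(\mu*w)(q)}{(\mu*w)(0)}.
\end{equation}
Both denominators are at least~$1$. Quantities derived from~$\lambda$, such
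as $\mu$ and~$Z$, inherit its subscripts and primes. We will follow three
sequences:
\begin{equation}\label{e:three}
\begin{aligned}
\lambda_0(q)&:=\theta_0^{q^2}a(q),
&\qquad\lambda_{k+1}&:=R_{\theta_{k+1}}\lambda_k,\\
w_0(q)&:=\theta_0^{q^2+2\alpha q}a(q),
&w_{k+1}&:=T^\alpha_{\theta_{k+1},\lambda_k}w_k,\\
g_n(q)&:=\theta_n^{q^2},
&g_k&:=T^0_{\theta_k,\lambda_k}g_{k+1}.
\end{aligned}
\end{equation}
They are the weights of a block, of a block holding an extra
charge~$\alpha$, and of the exterior of a block. Set
$t_k:=(\mu_k*w_k)(0)/Z_k$ and $\check w(q):=w(-q)$.

\begin{lemma}\label{l:rep}
The law of $Q_0(x)$ is proportional to $g_0\,a$ and, for $0\le k<n$, that
of $Q_{k+1}(x)$ is proportional to $g_{k+1}\lambda_k^{*b}$. If
$k(x,y)=k+1$, then
\begin{equation}\label{e:rep}
\bigl\langle\ee^{2\pi\ii\alpha(\phi_x-\phi_y)}\bigr\rangle_{n,\beta}
=\Gamma_k\,\theta_0^{2\alpha^2}
\prod_{j=0}^{k-1}\bigl(\theta_{j+1}^{\alpha^2}t_j\bigr)^2,\qquad
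\Gamma_k:=\frac{(g_{k+1},\,w_k*\check w_k*\lambda_k^{*(b-2)})}
{(g_{k+1},\,\lambda_k^{*b})}.
\end{equation}
Moreover,
\begin{equation}\label{e:gauss}
\max\bigl\{\lambda_k(q),\,g_k(q),\,\PP(Q_k(x)=q)\bigr\}\le\theta_k^{q^2},
\qquad q\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Fix a $k$-block~$B$. Multiply the factors in $\Xi(f)$ that belong to the
vertices and sub-blocks of~$B$, including $B$ itself, and sum over the
charges in~$B$ with total~$q$. By induction on~$k$, the result is
$M_k\lambda_k(q)$ if $f$ vanishes on~$B$, where $M_0:=1$ and
$M_{k+1}:=M_k^bZ_k$. If $f$ equals $\pm\alpha$ at one vertex of~$B$ and
zero at the others, the result is
\[
M_k\,w_k(\pm q)\,\theta_0^{\alpha^2}\prod_{j<k}\theta_{j+1}^{\alpha^2}t_j.
\]
Now let $f$ vanish outside~$B$. The remaining factors depend on the charges
in~$B$ only through their total~$q$. Sum their product over the charges
outside~$B$ and multiply by $\theta_k^{q^2}$. The result is proportional to
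$g_k(q)$ by downward induction, since the $b-1$ siblings of~$B$ contribute
a multiple of the even sequence~$\mu_k$.

Taking $f:=0$ gives the laws of the block charges. Taking
$f:=\alpha\delta_x-\alpha\delta_y$ and splitting $\BB_{k+1}(x)$ into its
$k$-blocks gives~\eqref{e:rep}.

The sequences $a$ and $q\mapsto\vartheta^{q^2}$ are positive definite, and
this property is preserved by products and convolutions. So $a$,
$\lambda_k^{*b}$ and $\mu_k*g_{k+1}$ are all maximal at~$0$. This
gives~\eqref{e:gauss}.
\end{proof}

\subsection{Results for the iterations}
Assumption~\ref{ass1} allows errors at both ends of the range of scales,
and the following terms keep track of them. A statement holds \emph{in the
bulk} if it holds for $m\le k\le n-m$, with some $m$ independent of~$n$.
The \emph{bulk limit} is the limit $\min\{k,n-k\}\to\infty$. For quantities
that depend on $k$ and~$n$, we write
\[
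X_k\simeq Y_k\quad\text{if}\quad
|X_k-Y_k|\le\mathfrak e_k+\mathfrak e_{n-k}\text{ in the bulk}
\]
for some summable sequence $\{\mathfrak e_j\}$ independent of~$n$. The
notation $X_k\simeq Y_k+O(1/k)$ allows a further error of order~$1/k$. For
example, $\theta_k\simeq\theta$ and $k^{-3/2}\simeq0$. If $e_k$ is bounded
and $e_k\simeq0$, then
\begin{equation}\label{e:sums}
\sum_k|e_k|=O(1),\qquad\text{and}\qquad
\sum_{j<k}e_j-\sum_{j<n/2}e_j\to0\ \text{ in the bulk limit}.
\end{equation}
Such errors do not accumulate under a contraction:

\begin{lemma}\label{l:iter}
Let $r\in(0,1)$ and $X_k\ge0$. Suppose that $X_{k+1}\le rX_k+e_k$ in the
bulk and that $X_m=O(1)$ for each fixed large~$m$. If $e_k\simeq0$, then
$X_k\simeq0$. If $e_k\simeq O(1/k)$, then $X_k\simeq O(1/k)$. The same
holds if instead $X_k\le rX_{k+1}+e_k$ and $X_{n-m}=O(1)$.
\end{lemma}

\begin{proof}
Iteration gives
$X_k\le C(r^k+r^{n-k})+C\sum_{j=m}^{n-m}r^{|k-j|}|e_j|$ in the bulk. A
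convolution of summable sequences is summable. Also
$\sum_{j\ge1}r^{|k-j|}/j=O(1/k)$, because $k/j\le1+|k-j|$.
\end{proof}

Write $z_k:=\lambda_k(1)$ and $u_k:=z_k^{-2}$. For $\beta\le\bc$ set
$\lambda_\star:=\delta_0$, which is a fixed point of~$R_\theta$. The two
results on the flow are then:

\begin{theorem}[Subcritical and critical flow]\label{t:crit}
\leavevmode
\begin{enumerate}
\item If $\beta<\bc$, then $\|\lambda_k-\lambda_\star\|_1\simeq0$.
\item If $\beta=\bc$, then $u_k\asymp k+1$ for $0\le k\le n$, and
$u_k/k\to D$ in the bulk limit. Moreover, $\lambda_k(q)\le z_k^{|q|}$ in
the bulk, and
\begin{equation}\label{e:tele}
\log(u_{k+1}/u_k)\simeq Dz_k^2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Supercritical flow]\label{t:super}
There is $\eta_0>0$, depending only on~$b$, such that for
$0<\eta\le\eta_0$ the map $R_\theta$ has a strictly positive fixed
point~$\lambda_\star$, depending only on $b$ and~$\beta$, with
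\[
\|\lambda_k-\lambda_\star\|_1\simeq0\qquad\text{and}\qquad
\|\lambda_\star\|_1\le1+4b\sqrt\eta.
\]
The map $\beta\mapsto\lambda_\star\in\ell^1(\Z)$ is continuous on
$\{\beta>0\colon\eta\le\eta_0\}$.
\end{theorem}

\subsection{Bounds on activities}
The number $(\frac{b+1}{b-1})^{b-1}$ equals~$3$ for $b=2$ and is always
below~$\ee^2$, so it is less than~$b^2$. We can thus fix
$\bar\theta\in(1/b,1)$, depending only on~$b$, such that
\[
\gamma:=\bar\theta^2\Bigl(\frac{1+\bar\theta}{1-\bar\theta}\Bigr)^{b-1}<1
\qquad\text{and}\qquad b\bar\theta^2<\frac34.
\]
Since $Z\le\|\lambda\|_\infty\|\lambda\|_1^{b-1}$, it follows that
\begin{equation}\label{e:Z}
\lambda(q)\le\bar\theta^{|q|}\text{ for all }q
\quad\Longrightarrow\quad Z\le\gamma\bar\theta^{-2}<b^2.
\end{equation}

Let $\lambda$ be as in~\eqref{e:RT} with $z:=\lambda(1)>0$. Put
$u:=z^{-2}$, and let $c$ be the least constant such that
$\lambda(q+1)\le c\lambda(q)$ for all $q\ge0$. Then $c\ge z$. We call
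$\lambda$ \emph{regular} if $c=z$, in which case $\lambda(q)\le z^{|q|}$.

\begin{lemma}\label{l:ratio}
If $c<\infty$, then $\lambda':=R_\vartheta\lambda$ obeys
\begin{equation}\label{e:ratio}
\frac{b\vartheta z}{Z}\le z'\le b\vartheta c\Bigl(1-\frac{z^2}Z\Bigr)
\qquad\text{and}\qquad
\frac{c'}{z'}\le\max\Bigl\{1,\ \vartheta^2Z\,\frac cz\Bigr\}.
\end{equation}
If $\lambda$ is regular and $z,\vartheta\le\bar\theta$, then $\lambda'$ is
regular and
\begin{equation}\label{e:ulow}
u'\ge(b\vartheta)^{-2}(u+2b^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $q\ge0$. Among $b$ integers that add up to $q+1$, at least one is
positive. Hence
\[
\lambda^{*b}(q+1)\le b\sum_{\ell\ge0}\lambda(\ell+1)\mu(q-\ell)
\le bc\sum_{\ell\ge0}\lambda(\ell)\mu(q-\ell)\le bc\,\lambda^{*b}(q).
\]
For $q=0$ the last sum omits the term $\lambda(-1)\mu(1)\ge z^2$ of~$Z$,
which gives the upper bound on~$z'$. The lower bound follows from
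$\lambda^{*b}(1)\ge bz$. For $q\ge1$ we get
$\lambda'(q+1)\le b\vartheta^3c\,\lambda'(q)$. So
$c'\le\max\{z',b\vartheta^3c\}$, and dividing by~$z'$
completes~\eqref{e:ratio}. The last claim follows from \eqref{e:ratio},
\eqref{e:Z} and the inequality $(1-t)^{-2}\ge1+2t$ for $t\in[0,1)$.
\end{proof}

As a consequence, the flow becomes regular after boundedly many steps:

\begin{corollary}\label{c:reg}
Let $\theta<\bar\theta$. In the bulk, $\lambda_k$ is regular and
$z_k\le\bar\theta$. Moreover, $u_0\asymp1$ and $u_{k+1}\asymp u_k$ for
$0\le k<n$.
\end{corollary}

\begin{proof}
Assumption~\ref{ass2} gives $z_0\asymp1$ and $c_0/z_0=O(1)$. By
\eqref{e:gauss} we have $Z_k=O(1)$ for all~$k$. In the bulk
$\theta_k,\theta_{k+1}\le\bar\theta$, so \eqref{e:gauss} and \eqref{e:Z}
give $z_k\le\bar\theta$ and $\theta_{k+1}^2Z_k\le\gamma$.

By~\eqref{e:ratio}, the ratio $c_k/z_k$ grows by at most a bounded factor
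in each of the boundedly many steps outside the bulk. Inside, it decreases
geometrically until it reaches~$1$, where it stays. In particular
$c_k=O(z_k)$ for all~$k$, and \eqref{e:ratio} then gives
$z_{k+1}\asymp z_k$.
\end{proof}

\subsection{A change of variables}
The \emph{shape} of a regular~$\lambda$ is $\xi(q):=\lambda(q)/z^{|q|}$. It
belongs to the set $\XX$ of even sequences with
$1=\xi(0)=\xi(1)\ge\xi(2)\ge\dots\ge0$, which we equip with the supremum
norm. Conversely, each pair $(u,\xi)\in(1,\infty)\times\XX$ defines a
regular sequence.

\begin{lemma}\label{l:coord}
There are $s_0\in(0,\frac12b^{-2}]$ and $K\in(0,\infty)$, depending only
on~$b$, such that for regular $\lambda$ with $s:=1/u\le s_0$ and for
$\vartheta\le\bar\theta$, the sequence $\lambda':=R_\vartheta\lambda$ is
given by
\[
u'=(b\vartheta)^{-2}\bigl(u+\Phi(s,\xi)\bigr),\qquad
\xi'=\Psi(\vartheta,s,\xi).
\]
For $\vartheta\le\bar\theta$, $s\in[0,s_0]$ and $\xi\in\XX$, the function
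$\Phi$ is bounded and $K$-Lipschitz in each variable, while the
$\ell^\infty$-valued map $\Psi$ is $K$-Lipschitz in $\vartheta$ and~$s$ and
$\frac34$-Lipschitz in~$\xi$. Moreover,
\begin{equation}\label{e:zero}
\Phi(0,\xi)=(b-1)\bigl(b+2-2\xi(2)\bigr),\qquad
\Psi(b^{-1},0,\xi)(2)=b^{-3}\Bigl(\xi(2)+\frac{b-1}2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
All constants in this proof depend only on~$b$. For $q\ge0$ we have
$\lambda^{*b}(q)=(bz)^qN_q$, where
\[
N_q:=\sum_{j\ge0}P_{q,j}(\xi)\,s^j,\qquad
P_{q,j}(\xi):=b^{-q}
\sum_{\substack{\ell_1+\dots+\ell_b=q\\|\ell_1|+\dots+|\ell_b|=q+2j}}
\ \prod_{i=1}^b\xi(\ell_i).
\]
Hence $z'=b\vartheta zN_1/N_0$, and the stated formulas hold with
\[
\Phi:=\frac{N_0-N_1}{s}\cdot\frac{N_0+N_1}{N_1^2},\qquad
\Psi(\pm q):=\vartheta^{q^2-q}\,N_q\,N_0^{q-1}N_1^{-q}.
\]
Listing the tuples gives $P_{0,0}=P_{1,0}=1$ and
\[
P_{0,1}=b(b-1),\qquad P_{1,1}=(b-1)\xi(2)+\binom{b-1}2,\qquad
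P_{2,0}=\frac1b\Bigl(\xi(2)+\frac{b-1}2\Bigr).
\]
At $s=0$ we have $\Phi=2(P_{0,1}-P_{1,1})$ and
$\Psi(2)=\vartheta^2P_{2,0}$, which is~\eqref{e:zero}.

Each tuple in $P_{q,j}$ arises by placing $q+j$ positive and $j$ negative
unit charges in $b$ slots. So there are at most $b^{q+2j}$ tuples. It
follows that $0\le P_{q,j}\le b^{2j}$ and that $P_{q,j}$ is
$b^{2j+1}$-Lipschitz. For $s\le\frac12b^{-2}$ and uniformly in~$q$, the
function $N_q$ is therefore at most~$2$, is $O(1)$-Lipschitz in~$s$, and is
$(b+O(s))$-Lipschitz in~$\xi$. Likewise, $(N_0-1)/s$ and $(N_1-1)/s$ are
non-negative, bounded and Lipschitz. This proves the claims about~$\Phi$.

The same facts show that $N_qN_0^{q-1}N_1^{-q}$, for $q\ge2$, is at
most~$2^q$, is $O(q2^q)$-Lipschitz in~$s$, and is
$(b+O(sq2^q))$-Lipschitz in~$\xi$. The factor $\vartheta^{q^2-q}$ absorbs
the growth in~$q$, while $\Psi(0)=\Psi(1)=1$. So $\Psi$ is $O(1)$-Lipschitz
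in $\vartheta$ and~$s$, and $(b\bar\theta^2+O(s))$-Lipschitz in~$\xi$. The
last constant is at most~$\frac34$ once $s_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Put $\Phi_k:=(b\theta_{k+1})^2u_{k+1}-u_k$. By Corollary~\ref{c:reg}
and~\eqref{e:ulow}, in the bulk $\lambda_k(q)\le z_k^{|q|}$ and
$\Phi_k\ge2b^{-2}$. For $m$ fixed and large and $m\le k\le n-m$, we have
$u_m\asymp1$ and
\begin{equation}\label{e:usum}
u_k=A_{m,k}u_m+\sum_{j=m}^{k-1}A_{j,k}\Phi_j,\qquad
A_{j,k}:=\prod_{i=j+1}^k(b\theta_i)^{-2}\asymp(b\theta)^{-2(k-j)}.
\end{equation}
If $\beta<\bc$, the first term grows exponentially in~$k$. This proves~(1).

If $\beta=\bc$, then \eqref{e:usum} gives $z_k^2=O(1/k)$ in the bulk. After
increasing~$m$, Lemma~\ref{l:coord} thus applies and yields
\[
\xi_{k+1}(2)\simeq b^{-3}\Bigl(\xi_k(2)+\frac{b-1}2\Bigr)+O(1/k).
\]
The affine map on the right fixes $\frac12(b^2+b+1)^{-1}$.
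Lemma~\ref{l:iter}, applied to the distance of $\xi_k(2)$ from this point,
and \eqref{e:zero} give
\[
\Phi_k=\Phi(z_k^2,\xi_k)
\simeq(b-1)\Bigl(b+2-\frac1{b^2+b+1}\Bigr)+O(1/k)=D+O(1/k).
\]
The terms of the sum in \eqref{e:usum} are therefore bounded, and they tend
to~$D$ as $\min\{j,n-k\}\to\infty$. Hence $u_k/k\to D$ in the bulk limit,
and Corollary~\ref{c:reg} extends $u_k\asymp k+1$ to all~$k$. Finally,
\[
\log(u_{k+1}/u_k)=-2\log(b\theta_{k+1})+\log(1+z_k^2\Phi_k)\simeq Dz_k^2.
\qedhere
\]
\end{proof}

\subsection{Test charges and exterior weights}
We now take Theorem~\ref{t:super} as given and turn to $w_k$ and~$g_k$.
Until the end of Section~\ref{s5} we assume
\begin{equation}\label{e:range}
\eta\le\eta_0(1-2\alpha)^2.
\end{equation}
This means $\beta\le\beta_1(\alpha)$ for a continuous decreasing function
$\beta_1>\bc$ on $[0,\frac12)$. We decrease $\eta_0$ so that
\eqref{e:range} implies $\theta<\bar\theta$ and so that
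$8b^2\sqrt{\eta_0}<\log(1/\bar\theta)$. The bound on $\|\lambda_\star\|_1$
in Theorem~\ref{t:super} then gives
\[
r_\star:=\theta^{1-2\alpha}\|\mu_\star\|_1^2<1.
\]
Let $\WW$ be the set of $w\colon\Z\to[0,1]$ with $w(0)=1$, equipped with
the supremum norm, and put $p_\pm:=(b-1)/(b^{1\pm2\alpha}-1)$.

\begin{proposition}\label{p:w}
The map $T^\alpha_{\theta,\lambda_\star}$ has a unique fixed point
$w_\star\in\WW$, which depends continuously on $(\alpha,\beta)$. We have
$\|w_k\|_\infty=O(1)$ for $0\le k\le n$. If $\beta\ne\bc$, then
\[
\|w_k-w_\star\|_\infty\simeq0,\qquad\|g_k-\lambda_\star\|_\infty\simeq0.
\]
If $\beta=\bc$, then $w_\star=\delta_0$ and
\[
\bigl\|w_k-\delta_0-z_k(p_+\delta_1+p_-\delta_{-1})\bigr\|_\infty
\simeq O(1/k),\qquad\|g_k-\lambda_k\|_\infty\simeq O(1/k).
\]
\end{proposition}

\begin{proof}
Write $T:=T^\alpha_{\vartheta,\lambda}$ and $M:=\|\mu\|_1$. Let $w$ be as
in~\eqref{e:RT}, let $\tilde w\in\WW$, and put $h:=w-\tilde w$. Since the
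denominators are at least~$1$,
\[
\Bigl|\frac{(\mu*w)(q)}{(\mu*w)(0)}
-\frac{(\mu*\tilde w)(q)}{(\mu*\tilde w)(0)}\Bigr|
\le|(\mu*h)(q)|+(\mu*\tilde w)(q)\,|(\mu*h)(0)|.
\]
As $h(0)=0$ and $\mu(0)\ge1$, the right-hand side is at most
$[M+M(M-1)]\,\|h\|_\infty$. For $q\ne0$ we have
$q^2+2\alpha q\ge1-2\alpha$, and so
\begin{equation}\label{e:contr}
\|Tw-T\tilde w\|_\infty\le\vartheta^{1-2\alpha}M^2\,\|w-\tilde w\|_\infty.
\end{equation}
Two more properties are immediate from~\eqref{e:RT}. First,
$Tw(q)\le\vartheta^{1-2\alpha}M\|w\|_\infty$ for $q\ne0$. Second,
$T\tilde w$ is locally Lipschitz in $\alpha$, $\vartheta$ and
$\lambda\in\ell^1(\Z)$, uniformly in $\tilde w\in\WW$.

Since $r_\star<1$, the map $T^\alpha_{\theta,\lambda_\star}$ is thus a
contraction of~$\WW$ that depends continuously on $(\alpha,\beta)$. This
gives $w_\star$ and its continuity. By uniqueness, $w_\star=\lambda_\star$
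if $\alpha=0$ or $\beta\le\bc$.

We compare $w_k$ with
\[
\tilde w_k:=\begin{cases}
w_\star,&\beta\ne\bc,\\
\delta_0+z_k(p_+\delta_1+p_-\delta_{-1}),&\beta=\bc,
\end{cases}
\]
which lies in $\WW$ in the bulk. Along the flow, the constant in
\eqref{e:contr} tends to~$r_\star$ in the bulk limit. So for some $r<1$, in
the bulk,
\[
\|w_{k+1}-\tilde w_{k+1}\|_\infty\le r\|w_k-\tilde w_k\|_\infty+e_k,
\qquad e_k:=\|T^\alpha_{\theta_{k+1},\lambda_k}\tilde w_k
-\tilde w_{k+1}\|_\infty.
\]
If $\beta\ne\bc$, then
$e_k=O(|\theta_{k+1}-\theta|+\|\lambda_k-\lambda_\star\|_1)\simeq0$. If
$\beta=\bc$, Theorem~\ref{t:crit} gives $z_{k+1}\simeq z_k$ and, in the
bulk,
\begin{equation}\label{e:mu}
\bigl\|\mu_k-\delta_0-(b-1)z_k(\delta_1+\delta_{-1})\bigr\|_1=O(1/k).
\end{equation}
Hence $T^\alpha_{1/b,\lambda_k}\tilde w_k
=\delta_0+z_k\sum_\pm b^{-(1\pm2\alpha)}(b-1+p_\pm)\delta_{\pm1}+O(1/k)$.
Since $b^{-(1\pm2\alpha)}(b-1+p_\pm)=p_\pm$, we get $e_k\simeq O(1/k)$.

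We have $w_0\in\WW$, and $\|w_k\|_\infty$ grows by at most a bounded factor
per step. Lemma~\ref{l:iter} therefore applies and gives the estimates
on~$w_k$, and the bound $\|w_k\|_\infty=O(1)$ extends from the bulk to
all~$k$. For~$g_k$, use the same argument with $\alpha=0$ and decreasing
index, starting from $g_{n-m}\in\WW$. In this case $w_\star=\lambda_\star$
and $p_\pm=1$, so that $\|\tilde w_k-\lambda_k\|_\infty=O(1/k)$ in the bulk
when $\beta=\bc$.
\end{proof}

\section{Asymptotic covariance structure}\label{s4}

In this section $\alpha=0$. Let $V_k:=\E(Q_k(x)^2)$. This does not depend
on~$x$, and it is bounded by~\eqref{e:gauss}.

\subsection{Reduction to block charges}
The following formula holds for every $\beta>0$:

\begin{proposition}\label{p:cov}
Uniformly in $n\ge1$ and $x,y\in\Lambda_n$,
\[
\langle\phi_x\phi_y\rangle_{n,\beta}=\sum_{j=k(x,y)}^n
\Bigl(\frac1\beta-\frac{4\pi^2}{\beta^2}\,\frac{b+1}{b-1}\,V_j\Bigr)+O(1).
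\]
\end{proposition}

\begin{proof}
Write $k:=k(x,y)$. Lemma~\ref{l:dual} says that
$\langle\ee^{2\pi\ii(\phi,f)}\rangle_{n,\beta}
=\ee^{-2\pi^2(f,Gf)}\,\E(\ee^{-4\pi^2(f,Gq)})$. Differentiating twice at
$f=0$ gives
\begin{equation}\label{e:second}
\langle\phi_x\phi_y\rangle_{n,\beta}=\frac1\beta\sum_{j=k}^n\sigma_j^2
-\frac{4\pi^2}{\beta^2}\sum_{i,j=0}^n\sigma_i^2\sigma_j^2\,
\E\bigl(Q_i(x)Q_j(y)\bigr).
\end{equation}
Let $i\le j$. The permutations of $\BB_j(x)$ that map blocks to blocks
preserve~$\PP$, and they act transitively on its $b^{j-i}$ sub-blocks of
level~$i$. Hence
\[
\E\bigl(Q_i(x)X\bigr)=b^{i-j}\,\E\bigl(Q_j(x)X\bigr)
\]
whenever $X$ depends on the charges in $\BB_j(x)$ only through their sum.
For $\max\{i,j\}\ge k$ this gives
$\E(Q_i(x)Q_j(y))=b^{-|i-j|}V_{\max\{i,j\}}$. For $i,j<k$ we use it in both
$\BB_{k-1}(x)$ and $\BB_{k-1}(y)$ and get
$|\E(Q_i(x)Q_j(y))|\le b^{i+j-2(k-1)}V_{k-1}$. These latter terms add up
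to~$O(1)$. So the double sum in \eqref{e:second} equals
\[
\sum_{j=k}^nV_j\,\sigma_j^2
\Bigl(\sigma_j^2+2\sum_{i<j}b^{i-j}\sigma_i^2\Bigr)+O(1).
\]
The coefficient of~$V_j$ is bounded and is
$\simeq1+\frac2{b-1}=\frac{b+1}{b-1}$. Now apply~\eqref{e:sums}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Take $\epsilon:=1/\bc-1/\beta_1(0)$. For $\beta\le\beta_1(0)$ define
\[
\sigma^2(\beta):=\frac1\beta
-\frac{4\pi^2}{\beta^2}\,\frac{b+1}{b-1}\,V_\star,\qquad
V_\star:=\frac{\sum_qq^2\lambda_\star(q)\lambda_\star^{*b}(q)}
{\sum_q\lambda_\star(q)\lambda_\star^{*b}(q)}.
\]
By Lemma~\ref{l:rep}, $V_{k+1}$ is the same ratio with
$g_{k+1}\lambda_k^{*b}$ in place of $\lambda_\star\lambda_\star^{*b}$.

Let $\beta\ne\bc$. The sums $\sum_q(1+q^2)g_{k+1}(q)$ and
$\sum_q(1+q^2)\lambda_\star^{*b}(q)$ are bounded by~\eqref{e:gauss}, and
both denominators are at least~$1$. So
Theorems~\ref{t:crit}--\ref{t:super} and Proposition~\ref{p:w} give
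\[
V_{k+1}-V_\star=O\bigl(\|\lambda_k-\lambda_\star\|_1
+\|g_{k+1}-\lambda_\star\|_\infty\bigr)\simeq0.
\]

Let $\beta=\bc$. From $\lambda_k(q)\le z_k^{|q|}$ we get, in the bulk,
\[
Z_k=1+O(z_k^2),\qquad\lambda_k^{*b}(\pm1)=bz_k+O(z_k^2),\qquad
\sum_{|q|\ge2}q^2\lambda_k^{*b}(q)=O(z_k^2).
\]
Proposition~\ref{p:w} gives $g_{k+1}(\pm1)\simeq z_k+O(1/k)$ and
$\sup_{|q|\ge2}g_{k+1}(q)\simeq O(1/k)$. Since $z_k=O(k^{-1/2})$, it
follows that $V_{k+1}\simeq2bz_k^2$. By~\eqref{e:tele}, the sum of these
terms telescopes:
\[
\sum_{j=k}^nV_j=\frac{2b}D\log\frac{u_n}{u_k}+O(1)
=\frac{2b}D\log\frac{n+1}{k+1}+O(1).
\]

For $k=k(x,y)$, the two logarithms in \eqref{e:cov} equal $n-k$ and
$\log\frac{n+1}{k+1}$ up to bounded errors. Also
$\bar c=\frac{4\pi^2}{\bc^2}\frac{b+1}{b-1}\frac{2b}D$. In both cases
\eqref{e:cov} now follows from Proposition~\ref{p:cov}.

It remains to check the properties of~$\sigma^2$. We have $V_\star=0$ for
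$\beta\le\bc$ and $V_\star>0$ for $\beta>\bc$. Continuity follows from that
of~$\lambda_\star$ and the bound $\lambda_\star(q)\le\theta^{q^2}$. In
particular, $\sigma^2>0$ once $\eta_0$ is small.

For monotonicity, note that
$\sigma^2(\beta)=\lim_n\frac1n\langle\phi_x^2\rangle_{n,\beta}$ in the DG
model with all $\sigma_k^2=1$. Let $S:=(-\Delta_n)^{1/2}$, let $\phi'$ be
an independent copy of~$\phi$, and put $\psi^\pm:=\phi\pm\phi'$. Then
\[
-\frac{\partial}{\partial\beta}\langle\phi_x^2\rangle_{n,\beta}
=\frac12\operatorname{Cov}\bigl(\phi_x^2,\|S\phi\|_2^2\bigr)
=\frac14\sum_{y\in\Lambda_n}
\bigl\langle\psi^+_x(S\psi^+)_y\cdot\psi^-_x(S\psi^-)_y\bigr\rangle.
\]
The pair $(\psi^+,\psi^-)$ ranges over all pairs of integer configurations
that agree modulo~$2$, with weight
$\exp\{-\frac\beta4(\|S\psi^+\|_2^2+\|S\psi^-\|_2^2)\}$. Given their common
class modulo~$2$, the two are thus independent and identically distributed.
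Each term on the right is then the expectation of a square, so $\sigma^2$
is non-increasing. Beyond $\beta_1(0)$, where the theorem asserts nothing
about the field, we extend $\sigma^2$ by keeping $\beta\sigma^2(\beta)$
constant. \qed

\section{Fractional charge asymptotic}\label{s5}

\subsection{The exponent}
Let $\alpha\in(0,\frac12)$ and $\beta\le\beta_1(\alpha)$. Define
\[
t_\star:=\frac{(\mu_\star*w_\star)(0)}{Z_\star},\qquad
\kappa(\alpha,\beta):=-4\log_b\bigl(\theta^{\alpha^2}t_\star\bigr)
=\frac{4\bc}\beta\alpha^2-4\log_bt_\star.
\]
For $\beta>\beta_1(\alpha)$ we extend $\kappa$ by keeping
$\beta\kappa(\alpha,\beta)$ constant in~$\beta$. Then $\kappa$ is
continuous, and $t_\star=1$ for $\beta\le\bc$. The inequalities claimed
for~$\kappa$ are the content of:

\begin{lemma}\label{l:t}
If $\bc<\beta\le\beta_1(\alpha)$, then $1<t_\star<\theta^{-\alpha^2}$.
\end{lemma}

\begin{proof}
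We drop the subscript~$\star$. The fixed point equations read
\begin{equation}\label{e:eig}
Z\lambda(q)=\theta^{q^2}(\mu*\lambda)(q),\qquad
tZw(q)=\theta^{q^2+2\alpha q}(\mu*w)(q).
\end{equation}
Comparing $q=1$ with $q=-1$ shows that $w$ is not even. Put
$v:=\sqrt{w\check w}$. By the Cauchy--Schwarz inequality,
\[
tZv(q)=\theta^{q^2}\sqrt{(\mu*w)(q)\,(\mu*\check w)(q)}
\ge\theta^{q^2}(\mu*v)(q).
\]
This is strict at $q=0$, because $\mu>0$ and $w$ is not a multiple
of~$\check w$. Multiply by $\theta^{-q^2}\lambda(q)$ and sum over~$q$ to
get $t\,(v,\mu*\lambda)>(\lambda,\mu*v)=(v,\mu*\lambda)$. Hence $t>1$.

For the upper bound, let
$F(\varphi):=\sum_q\lambda(q)\ee^{2\pi\ii q\varphi}$ and
$H(\varphi):=\sum_qw(q)\ee^{2\pi\ii(q+\alpha)\varphi}$. Then $F\ge0$, since
$\lambda$ is a limit of the positive definite sequences~$\lambda_k$. With
$\zeta$ a centered normal variable of variance $1/\beta$, the equations
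\eqref{e:eig} become
\[
ZF(\varphi)=E\,F^b(\varphi+\zeta),\qquad
t\theta^{\alpha^2}ZH(\varphi)=E\,(F^{b-1}H)(\varphi+\zeta).
\]
So $F>0$, and $t\theta^{\alpha^2}(H/F)(\varphi)$ is an average of $H/F$
under a positive probability density on~$\R$. A unit shift multiplies $H/F$
by $\ee^{2\pi\ii\alpha}\ne1$, so $H/F$ is not constant and its modulus
attains a positive maximum. Any such average has modulus strictly below
this maximum. Taking $\varphi$ to be a maximizer gives
$t\theta^{\alpha^2}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Take $\epsilon:=1/\bc-1/\beta_1(\alpha_0)$, so that \eqref{e:range} holds.
We evaluate the factors in~\eqref{e:rep} using Proposition~\ref{p:w}.

Since $\|w_k\|_\infty=O(1)$, we have $t_k\asymp1$ and
$w_k(q)=O(\theta_k^{q^2+2\alpha q})$. So the convergence $w_k\to w_\star$
in the bulk limit also holds in $\ell^1(\Z)$. Therefore $\Gamma_k$ tends to
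a limit $\Gamma_\star$. This limit is positive because the numerator of
$\Gamma_k$ is at least~$1$.

If $\beta\ne\bc$, then $t_k\simeq t_\star$. If $\beta=\bc$, then
$Z_k=(\mu_k*\lambda_k)(0)$ and \eqref{e:mu} give
\[
t_k-1=\frac1{Z_k}\sum_{q\ne0}\mu_k(q)\bigl[w_k(q)-\lambda_k(q)\bigr]
\simeq(b-1)(p_++p_--2)z_k^2=\frac12\tau(\alpha)Dz_k^2.
\]
Let $\hat\tau:=\tau(\alpha)1_{\{\beta=\bc\}}$. In view of \eqref{e:tele}
and Corollary~\ref{c:reg}, in both cases
\[
e_j:=2\log\frac{\theta_{j+1}^{\alpha^2}t_j}{\theta^{\alpha^2}t_\star}
-\hat\tau\log\frac{u_{j+1}}{u_j}
\]
is bounded and $e_j\simeq0$. For $d(x,y)=b^{(k+1)/2}$, formula
\eqref{e:rep} now reads
\[
\bigl\langle\ee^{2\pi\ii\alpha(\phi_x-\phi_y)}\bigr\rangle_{n,\beta}
=\Gamma_k\,\frac{\theta_0^{2\alpha^2}}{(\theta^{\alpha^2}t_\star)^2}
\Bigl(\frac{u_k}{u_0}\Bigr)^{\hat\tau}
\exp\Bigl\{\sum_{j<k}e_j\Bigr\}\,d(x,y)^{-\kappa(\alpha,\beta)}.
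\]
The limit in the theorem is the bulk limit. In it,
$u_k/\log d(x,y)\to2D/\log b$ when $\beta=\bc$. By~\eqref{e:sums} we obtain
\eqref{e:frac} with
\[
C_n:=\Gamma_\star\,\frac{\theta_0^{2\alpha^2}}{(\theta^{\alpha^2}t_\star)^2}
\Bigl(\frac{2D}{u_0\log b}\Bigr)^{\hat\tau}
\exp\Bigl\{\sum_{j<n/2}e_j\Bigr\},
\]
which is bounded away from zero and infinity. \qed

\section{Supercritical iterations}\label{s6}

It remains to construct the non-trivial fixed point. The argument uses only
Lemmas~\ref{l:iter}, \ref{l:ratio} and~\ref{l:coord} and
Corollary~\ref{c:reg}.

\begin{proof}[Proof of Theorem~\ref{t:super}]
Consider the following neighborhood of~$\theta$ and set of sequences:
\[
I:=\bigl\{\vartheta>0\colon\tfrac12\eta\le(b\vartheta)^2-1
\le\tfrac32\eta\bigr\},\qquad
\Sigma:=\bigl\{\lambda\text{ regular}\colon u\ge(b^2\eta)^{-1}\bigr\}.
\]
Take $\eta_0$ so small that $b^2\eta\le s_0$ and $I\subset(0,\bar\theta)$
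for $0<\eta\le\eta_0$. On $\Sigma$ we then have $z\le b\sqrt\eta\le1/b$,
and so $\|\lambda\|_1\le1+4b\sqrt\eta$. In the coordinates $(u,\xi)$, the
set $\Sigma$ is $[(b^2\eta)^{-1},\infty)\times\XX$. It is thus complete in
the metric
\[
\varrho(\lambda,\tilde\lambda):=|u-\tilde u|+8K\|\xi-\tilde\xi\|_\infty.
\]
Since $\lambda(q)=u^{-|q|/2}\xi(q)$, we also have
$\|\lambda-\tilde\lambda\|_1=O(\varrho(\lambda,\tilde\lambda))$
on~$\Sigma$.

For $\vartheta\in I$, the bound \eqref{e:ulow} gives
\begin{equation}\label{e:aff}
u'\ge\frac{u+2b^{-2}}{1+\frac32\eta}.
\end{equation}
The right-hand side is an increasing affine function of~$u$ with attracting
fixed point $\frac43(b^2\eta)^{-1}$. Hence $R_\vartheta$ maps $\Sigma$ into
itself and, by Corollary~\ref{c:reg}, $\lambda_k\in\Sigma$ in the bulk.

For $\lambda,\tilde\lambda\in\Sigma$ we have
$|1/u-1/\tilde u|\le b^4\eta^2|u-\tilde u|$. So Lemma~\ref{l:coord} gives,
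for $\vartheta\in I$,
\[
\varrho(R_\vartheta\lambda,R_\vartheta\tilde\lambda)
\le\Bigl[\frac1{1+\eta/2}+(K+8K^2)b^4\eta^2\Bigr]|u-\tilde u|
+7K\|\xi-\tilde\xi\|_\infty.
\]
For $\eta_0$ small, depending only on~$b$, the square bracket is less
than~$1$. The maps $R_\vartheta$ with $\vartheta\in I$ are then
contractions of~$\Sigma$ with a common constant $r<1$.

Let $\lambda_\star\in\Sigma$ be the fixed point of~$R_\theta$. Its support
contains $0$ and~$\pm1$, and the fixed point equation makes the support
closed under addition. So $\lambda_\star$ is strictly positive.
Lemma~\ref{l:coord} also gives
$\varrho(R_\vartheta\lambda_\star,R_\theta\lambda_\star)
=O(|\vartheta-\theta|)$, and therefore
\begin{equation}\label{e:last}
\varrho(R_\vartheta\lambda,\lambda_\star)
\le r\varrho(\lambda,\lambda_\star)+O(|\vartheta-\theta|),
\qquad\lambda\in\Sigma,\ \vartheta\in I.
\end{equation}
Apply this with $\lambda:=\lambda_k$ and $\vartheta:=\theta_{k+1}$. Since
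$u_m=O(1)$ for fixed~$m$, Lemma~\ref{l:iter} yields
$\varrho(\lambda_k,\lambda_\star)\simeq0$. Thus
$\|\lambda_k-\lambda_\star\|_1\simeq0$.

Finally, let $\tilde\lambda_\star$ be the fixed point at another inverse
temperature~$\tilde\beta>\bc$, with parameters $\tilde\theta$
and~$\tilde\eta\le\eta_0$. By \eqref{e:aff} it obeys
$\tilde u_\star\ge\frac43(b^2\tilde\eta)^{-1}$, so it lies in~$\Sigma$ when
$\tilde\beta$ is close to~$\beta$. Then \eqref{e:last} with
$\vartheta:=\tilde\theta$ gives
$\varrho(\tilde\lambda_\star,\lambda_\star)=O(|\tilde\theta-\theta|)$. This
proves continuity above~$\bc$. Continuity at~$\bc$ follows from
$\|\lambda_\star-\delta_0\|_1\le4b\sqrt\eta$.
\end{proof}

\end{document}
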